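# A short proof of the Nullstellensatz for ∗-ideals with analytic generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimprič, Helton, McCullough and Nelson proved that a homogeneous ∗-ideal of the free ∗-algebra generated by analytic polynomials is determined by its matrix zeros, and is the vanishing ideal of a single tuple of bounded operators. We give a one-page proof by linear algebra. We start from a representation that ignores the involution, double it, and vary the Hermitian form along a line. The same argument proves their theorem on inhomogeneous ideals.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $\mathcal F=\mathbb F\langle x_1,\dots,x_g,x_1^*,\dots,x_g^*\rangle$ be the free ∗-algebra. A polynomial is *analytic* if it involves no $x_j^*$. A *∗-ideal* is a two-sided ideal $I$ with $I^*=I$. It is *homogeneous* if it is generated by homogeneous polynomials, or equivalently if it contains the homogeneous components of each of its elements. It is *real* if $\sum a_i^*a_i\in I$ forces every $a_i\in I$.

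A *homomorphism* is a unital $\mathbb F$-algebra homomorphism, which need not respect the involution. A *∗-representation* is a homomorphism $\pi$ into the operators on an inner product space such that $\pi(p^*)$ is adjoint to $\pi(p)$ for all $p$. For a tuple $X$ of matrices or bounded operators, $p(X)$ is obtained by substituting $X_j$ for $x_j$ and $X_j^*$ for $x_j^*$.

The main theorem of [CHMN] is the following. It is Theorem 1.4 there, together with its matrix form, Proposition 4.7 and Theorem 4.8. We use the arXiv numbering and have added a size bound.

**Theorem A.** *Let $I\subsetneq\mathcal F$ be a homogeneous ∗-ideal generated by a set, possibly infinite, of analytic polynomials.*

*(a) For each $d\ge0$ there is a tuple $X^{(d)}$ of matrices over $\mathbb F$, of size at most $2\sum_{k=0}^d(2g)^k$, at which every element of $I$ vanishes but no $p\notin I$ of degree at most $d$ vanishes. In particular, $I$ has the Nullstellensatz property: a polynomial that vanishes at all matrix zeros of $I$ belongs to $I$.*

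*(b) There is a tuple $X$ of bounded operators on a Hilbert space such that $p(X)=0$ if and only if $p\in I$.*

Its companion drops homogeneity [CHMN, Corollary 1.3, Proposition 4.3 and Corollary 4.4].

**Theorem B.** *Let $I\subseteq\mathcal F$ be any ∗-ideal generated by analytic polynomials. Then $I$ is the kernel of a ∗-representation, and $I$ is real. Moreover, $I=\{p: L(p^*p)=0\}$ for some positive hermitian linear functional $L$ on $\mathcal F$.*

### Previous proofs

The proof in [CHMN] has four stages.

1. The reduced Gröbner basis of $I$ is split into analytic and antianalytic parts.
2. Products of normal words are analysed to control which hermitian squares occur in their reductions.
3. A positive functional is built by choosing an infinite sequence of moments inductively. This gives Theorem B.
4. Theorem B is applied to a larger ideal, and the GNS representation is compressed to a finite-dimensional subspace. This gives Theorem A(a), and a direct sum gives (b).

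Over $\mathbb C$ there is earlier work of Popovych, who calls $\mathcal F/I$ a *∗-double*. In [P1] he constructs a faithful ∗-representation of it on an inner product space, again by Gröbner bases and an inductive choice of moments. In [P2] he gives a short normal-form proof of reality alone. He also proves there that the ∗-double of an operator algebra has a faithful bounded ∗-representation [P2, Theorem 11], from which the complex case of A(b) can be deduced. That proof uses Gröbner bases and the faithful representability of algebraic free products of $C^*$-algebras.

Without an involution, the homogeneous Nullstellensatz [SSS, Theorem 7.3] has an easy proof by truncation; see [V, §2]. Truncation does not by itself prove Theorem A, because the matrices it assigns to $x_j$ and $x_j^*$ are not adjoint to each other.

### What is new

The contribution is Lemma 1 and the resulting proofs. The lemma makes the matrices adjoint by an explicit formula, at the cost of doubling their size.

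Theorem A then needs none of the four stages above. Its proof uses no Gröbner bases, normal forms, positive functionals or free products, and it is finite-dimensional until the final direct sum. Theorem B needs one more elementary lemma, which is known and which we prove in full. Both fields are treated at once, and no result is used by citation. The size bound in A(a) and Corollary C below are by-products.

Some ingredients have precedents. The doubling is the standard hyperbolic construction for Hermitian forms. Changing an inner product amounts to a similarity, and similarities are used to represent ∗-doubles in [P2]. The last step of Lemma 1 is a one-variable Zariski density argument; density arguments are applied to other ∗-ideals in [KVV].

## 2. Varying the form

Write $M_n$ for the $n\times n$ matrices over $\mathbb F$, and $T^*$ for the conjugate transpose of $T$.

For Theorem B only, we also allow $n=\infty$. Then $M_\infty$ is the algebra of $\mathbb N\times\mathbb N$ matrices with finitely many nonzero entries in each row and each column. It is closed under $T\mapsto T^*$ and acts on the space $\mathbb F^\infty$ of finitely supported columns.

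**Lemma 1.** *Let $I\subseteq\mathcal F$ be a ∗-ideal generated by analytic polynomials. Let $\rho:\mathcal F\to M_n$ be a homomorphism that vanishes on $I$ and is injective on a linear subspace $U\subseteq\mathcal F$. Then, for a suitable inner product on $\mathbb F^n\oplus\mathbb F^n$, there is a ∗-representation of $\mathcal F$ on this space that vanishes on $I$ and is injective on $U$.*

*Proof.* Put
$$
\sigma(p)=\begin{pmatrix}\rho(p)&0\\0&\rho(p^*)^*\end{pmatrix},
\qquad
K=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Then $\sigma$ is a homomorphism that is injective on $U$, and $\sigma(I)=0$ because $I^*=I$. Conjugation by $K$ swaps the diagonal blocks, so
$$
\sigma(p^*)=K\sigma(p)^*K. \tag{1}
$$
For real $t\ne\pm1$, the matrix $H_t=t+K$ has inverse $(t-K)/(t^2-1)$. Define a homomorphism $\pi_t$ on the free generators of $\mathcal F$ by
$$
\pi_t(x_j)=\sigma(x_j),\qquad \pi_t(x_j^*)=H_t^{-1}\sigma(x_j)^*H_t .
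$$
By (1), $\pi_0=\sigma$.

If $t>1$, then $H_t$ is Hermitian and $v^*H_tv\ge(t-1)v^*v$. So $\langle u,v\rangle_t=v^*H_tu$ is an inner product. For this inner product the adjoint of a matrix $T$ is $H_t^{-1}T^*H_t$, and hence $\pi_t$ is a ∗-representation. It agrees with $\sigma$ on analytic polynomials, so it vanishes on the generators of $I$. Its kernel is a ∗-ideal, so $\pi_t(I)=0$.

It remains to choose $t>1$ so that $\pi_t$ is injective on $U$. Let $p_1,p_2,\dots$ be a basis of $U$, which is finite or countable. For each $m$ the matrices $\pi_0(p_1),\dots,\pi_0(p_m)$ are linearly independent. If we list the entries of each as a row, some $m\times m$ minor is therefore nonzero. The same minor formed from $\pi_t(p_1),\dots,\pi_t(p_m)$ is a rational function of $t$ that is nonzero at $t=0$, so it has finitely many zeros. Over all $m$ this excludes at most countably many values of $t$. Any other $t>1$ works. ∎

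## 3. Proof of Theorem A

**(a)** Let $N$ be the ideal spanned by the words of length greater than $d$. The algebra $B=\mathcal F/(I+N)$ has dimension $n\le\sum_{k=0}^d(2g)^k$. Left multiplication on $B$ gives a homomorphism $\rho:\mathcal F\to M_n$ with kernel $I+N$.

Let $\mathcal F_d$ be the space of polynomials of degree at most $d$. If $p\in\mathcal F_d$ and $p=q+r$ with $q\in I$ and $r\in N$, then $p$ is the sum of the homogeneous components of $q$ of degree at most $d$, so $p\in I$. Thus
$$
\mathcal F_d\cap\ker\rho=\mathcal F_d\cap I .
$$
In particular $n\geq 1$, since $1\notin I$.

Write $\mathcal F_d=(\mathcal F_d\cap I)\oplus U$. Then $\rho$ is injective on $U$, so Lemma 1 gives a $2n$-dimensional ∗-representation $\pi$ that vanishes on $I$ and is injective on $U$. Hence $\pi(p)\ne0$ for all $p\in\mathcal F_d\setminus I$. Take $X_j^{(d)}$ to be the matrix of $\pi(x_j)$ in an orthonormal basis.

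**(b)** We scale and take a direct sum, as in [CHMN]. Let $\varepsilon>0$. If $p$ has homogeneous components $p_k$ of degree $k$, put $p_\varepsilon=\sum_k\varepsilon^kp_k$. Then $p(\varepsilon X^{(d)})=p_\varepsilon(X^{(d)})$ and $\deg p_\varepsilon=\deg p$. By homogeneity, $p_\varepsilon\in I$ if and only if $p\in I$. So $\varepsilon X^{(d)}$ also satisfies (a), and we may assume $\|X_j^{(d)}\|\le1$ for all $j$ and $d$.

The operators $X_j=\bigoplus_dX_j^{(d)}$ are then bounded. By (a), $p(X)=\bigoplus_dp(X^{(d)})$ is zero exactly when $p\in I$. ∎

## 4. Proof of Theorem B

Without homogeneity we cannot truncate, so we use the whole regular representation in a suitable basis. The next lemma is due to Goodearl, Menal and Moncasi [GMM]; see also [N]. We prove it by the two-sided Gram–Schmidt process, as in Mackey's treatment of countable-dimensional dual pairs [M].

**Lemma 2.** *Let $B$ be a unital $\mathbb F$-algebra of at most countable dimension. Then $B$ has a basis in which the matrix of every left multiplication has finitely many nonzero entries in each row and each column.*

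*Proof.* We may assume that $B$ has an infinite basis $b_1,b_2,\dots$, with coordinate functionals $\lambda_1,\lambda_2,\dots$. Let $W$ be the span of the functionals $v\mapsto\lambda_k(b_lv)$ for $k,l\ge1$. This space contains every $\lambda_k$ and has a countably infinite basis $w_1,w_2,\dots$. If $f\in W$ and $a\in B$, then the functional $v\mapsto f(av)$ lies in $W$.

We construct $e_i\in B$ and $f_i\in W$ with $f_i(e_j)=\delta_{ij}$. Given the first $m\geq 0$ pairs, put
$$
e_{m+1}=v-\sum_{i\le m}f_i(v)e_i,\qquad f_{m+1}=h-\sum_{i\le m}h(e_i)f_i ,
$$
where $v\in B$ and $h\in W$ are chosen as follows.

- If $m$ is even, let $v$ be the first $b_k$ outside the span of $e_1,\dots,e_m$. Then $e_{m+1}\ne0$, and we choose $h$ with $h(e_{m+1})=1$.
- If $m$ is odd, let $h$ be the first $w_k$ outside the span of $f_1,\dots,f_m$. Then $f_{m+1}\ne0$, and we choose $v$ with $f_{m+1}(v)=1$.

In both cases $f_i(e_j)=\delta_{ij}$ for all $i,j\le m+1$. So both sequences are linearly independent, and the alternation ensures that they span $B$ and $W$ respectively.

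In the basis $(e_j)$, left multiplication by $a$ has the matrix $\big(f_i(ae_j)\big)_{i,j}$. Column $j$ lists the coordinates of $ae_j$ in the basis $(e_i)$. Row $i$ lists the coordinates of the functional $v\mapsto f_i(av)$ in the basis $(f_j)$. Both lists are finitely supported. ∎

*Proof of Theorem B.* If $I=\mathcal F$, take the representation on the zero space and $L=0$. Otherwise, Lemma 2 applied to $B=\mathcal F/I$ gives a homomorphism $\rho:\mathcal F\to M_n$, with $n\le\infty$, whose kernel is $I$. Write $\mathcal F=I\oplus U$. Lemma 1 gives a ∗-representation $\pi$ that vanishes on $I$ and is injective on $U$. Thus $\ker\pi=I$.

If $\sum a_i^*a_i\in I$, then $\sum\|\pi(a_i)v\|^2=0$ for every vector $v$, so every $a_i\in I$. Hence $I$ is real.

Finally, let $v_1,v_2,\dots$ be a basis, finite or countable, of the representation space. Choose $c_k>0$ so that $c_k|\langle\pi(w)v_k,v_k\rangle|\le2^{-k}$ for each of the finitely many words $w$ of length at most $k$. Then
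$$
L(p)=\sum_kc_k\langle\pi(p)v_k,v_k\rangle
$$
converges absolutely for every $p$ and defines a hermitian linear functional. We have $L(p^*p)=\sum_kc_k\|\pi(p)v_k\|^2\ge0$, with equality exactly when $p\in\ker\pi=I$. ∎

## 5. A by-product

For ideals with analytic generators, homogeneous or not, the Nullstellensatz property depends only on the underlying algebra $\mathcal F/I$.

**Corollary C.** *Let $I$ be a ∗-ideal generated by analytic polynomials. A polynomial $p$ vanishes at all matrix zeros of $I$ if and only if $\rho(p)=0$ for every finite $n$ and every homomorphism $\rho:\mathcal F\to M_n$ with $\rho(I)=0$. Hence $I$ has the Nullstellensatz property if and only if the finite-dimensional algebra representations of $\mathcal F/I$ separate its points.*

*Proof.* Evaluation at a matrix zero of $I$ is such a homomorphism. Conversely, if $\rho(p)\ne0$ for some such $\rho$, then Lemma 1 with $U=\mathbb Fp$ gives a zero $X$ of $I$, of size $2n$, with $p(X)\ne0$. ∎
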